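\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Classification in the $1+N$ coorbital problem]{Classification of the equal-mass
$1+N$ coorbital central configurations for $N=6,7,8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coorbital problem, central configurations, comparison principle, linear stability}

\begin{document}
\begin{abstract}
Huangfu and Meng recently showed that the solutions of the equal-mass Newtonian $1+N$ coorbital problem are reflection-symmetric for $5\le N\le8$. We determine all solutions for $N=6,7,8$. There are exactly three, five and three classes, as Salo and Yoder found numerically in 1988, and all are nondegenerate. For small positive satellite mass the same counts hold among configurations with separated satellites. These configurations are exactly symmetric, and one, two and two of them are linearly stable. The main tool is a comparison principle, by which the signs of the forces along one explicit path determine all solutions of a given symmetry type. The required numerical inequalities are printed in the paper.
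\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider planar central configurations of one body of mass $1$ and $N$ satellites of mass $\epsilon$. If the satellites stay apart as $\epsilon\to0$, they approach a circle about the large body. Their limiting angles form a critical point of Hall's potential
\begin{equation}\label{eq:V}
 V(\theta)=\sum_{i<j}\left(\frac1{2|\sin((\theta_i-\theta_j)/2)|}-\cos(\theta_i-\theta_j)\right).
\end{equation}
We call a collision-free critical point a \emph{solution}. Solutions are counted modulo rotation, reflection and relabeling. Nondegeneracy is understood modulo rotation.

Huangfu and Meng \cite[Theorem 1.1]{HM} proved that every solution has a reflection axis when $5\le N\le8$. They classified the solutions for $N=5$. They left open the classification for $N=6,7,8$, the continuation to $\epsilon>0$, and the symmetry of the continued configurations. We settle these questions for $N=6,7,8$.

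\begin{theorem}[Classification]\label{thm:main}
For $N=6,7,8$ there are exactly $3,5,3$ classes of solutions, respectively. They are the regular polygons and the following eight configurations, whose angles are given to within $0.05^\circ$.
\begin{center}\upshape
\begin{tabular}{cccl}
\toprule
&$N$&Satellites on the axis&Pairs $\pm a_i$ (degrees)\\
\midrule
$Z_1$&6&$0,\ \pi$&$40.52,\ 88.04$\\
$Z_2$&6&none&$14.27,\ 44.28,\ 80.59$\\
$Z_3$&7&$0$&$45.40,\ 94.18,\ 149.73$\\
$Z_4$&7&$0$&$26.28,\ 54.81,\ 90.28$\\
$Z_5$&7&$\pi$&$22.07,\ 67.97,\ 119.61$\\
$Z_6$&7&$\pi$&$19.79,\ 61.39,\ 110.67$\\
$Z_7$&8&none&$15.49,\ 47.67,\ 84.36,\ 133.85$\\
$Z_8$&8&none&$12.23,\ 37.48,\ 65.59,\ 101.49$\\
\bottomrule
\end{tabular}
\end{center}
All these solutions are nondegenerate. The local minima of $V$ are exactly $Z_2$, $Z_4$, $Z_8$, the regular heptagon and the regular octagon.
\end{theorem}

Nondegeneracy carries the classification over to positive masses. Write $r_i$ for the position of satellite $i$ relative to the large body.

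\begin{corollary}[Positive satellite mass]\label{cor:mass}
Let $N=6,7,8$ and $0<\delta<2/5$. For all sufficiently small $\epsilon>0$, the planar central configurations with masses $1,\epsilon,\dots,\epsilon$ and
\[
 \min_{i\ne j}|r_i-r_j|\ge\delta\max_i|r_i|
\]
form exactly $3,5,3$ classes, respectively, modulo similarity and relabeling. Each is symmetric about a line through the large body. Exactly $1,2,2$ of the classes give linearly stable relative equilibria.
\end{corollary}

Our count of the symmetric solutions is independent of \cite{HM}. We use the computer-assisted results of that preprint, stated in Theorem~\ref{thm:HM}, to exclude asymmetric solutions and to control the Hessian in the directions that break the symmetry. We do not treat $N\ge9$ or coalescing satellites.

\subsection{Relation to earlier work}
Salo and Yoder \cite{SY} found numerically $2,3,3,3,3,5,3$ solutions for $N=2,\dots,8$, of which $1,1,1,1,1,2,2$ are stable. Thus the configurations in Theorem~\ref{thm:main} were known numerically. What is new is the proof that the list is correct and complete.

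Hall \cite{Hall} proved the count for $N=3$. For $N=4$, Cors, Llibre and Oll\'e \cite{CLO} counted the symmetric solutions, and Albouy and Fu \cite{AF} proved that there are no others. The symmetric count for $N=4$ uses elimination, and the one for $N=5$ in \cite{HM} uses interval subdivision. Both involve at most two unknowns. With these results, Theorem~\ref{thm:main} establishes the Salo--Yoder count for every $N\le8$. The link between minima of $V$ and linear stability is due to Moeckel \cite{Moe}.

\subsection{Outline of the method}
As is customary in mean-field problems, we regard the cosine term in \eqref{eq:V} as a uniform field whose strength must equal $m=|\sum_je^{\mathrm i\theta_j}|$. For a fixed symmetry type and a fixed field strength in the relevant range, we prove that there is exactly one equilibrium. The classical method of sub- and supersolutions then gives a strong exclusion test: if all forces have the same strict sign at one configuration, then no solution of that type has the same value of $m$.

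It therefore suffices to construct, for each symmetry type, one path along which the forces have a common sign except at the solutions. Straight segments are enough for $N=6,8$. For $N=7$, three solutions lie close to the regular heptagon and the forces between them are small, so there we use cubic arcs.

Sections~\ref{sec:eq}--\ref{sec:criteria} contain the general argument. Sections~\ref{sec:six}--\ref{sec:eight} give the paths, and Section~\ref{sec:end} completes the proofs.

\section{Equations and symmetry types}\label{sec:eq}
\subsection{The force function}
For $0<t<2\pi$ put $s=\sin(t/2)$ and
\[
 \varphi(t)=\frac{\cos(t/2)}{4s^2},\qquad
 \kappa(t)=-\varphi'(t)=\frac{2-s^2}{8s^3},\qquad
 f(t)=\varphi(t)-\sin t.
\]
Extend these functions $2\pi$-periodically, so that $\varphi$ and $f$ are odd. Then $-\partial_{\theta_i}V=\sum_{j\ne i}f(\theta_i-\theta_j)$, and on $(0,2\pi)$
\begin{equation}\label{eq:fder}
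 f'(t)=-\kappa(t)-\cos t,\qquad
 f''(t)=\sin t\left(1+\frac3{16s^5}-\frac1{32s^3}\right).
\end{equation}
We use Hall's observation that $f'''<0$ on $(0,2\pi)$. A proof is given in \cite[Property 4]{AF}, where $f$ has the opposite sign.

The Laurent series of the cosecant gives
\begin{equation}\label{eq:psi}
 \varphi(t)=t^{-2}-\psi(t)\qquad(0<t<2\pi),
\end{equation}
where $\psi$ is an even power series with positive coefficients. If $0<\rho\le\min\{t,2\pi-t\}$, then
\begin{equation}\label{eq:M}
 |f^{(k)}(t)|\le M_k(\rho):=\frac{(k+1)!}{\rho^{k+2}}+1.1\qquad(k=2,3,4).
\end{equation}
To see this, assume by symmetry that $t\le\pi$. The function $\varphi(\pi-y)=\frac14\sec(y/2)\tan(y/2)$ has nonnegative Taylor coefficients. Together with \eqref{eq:psi}, this gives $0\le\varphi^{(k)}(t)\le(k+1)!\,t^{-k-2}$ for even $k$. Also $|\varphi'''(t)|\le24t^{-5}+\psi'''(\pi)$, and $\psi'''(\pi)=5/32-24/\pi^5<0.1$.

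\subsection{Symmetric configurations}
After a rotation, a symmetric configuration consists of $e_0\in\{0,1\}$ satellites at $0$, $e_\pi\in\{0,1\}$ satellites at $\pi$, and $n$ pairs $\pm a_i$, where
\[
 a\in\Omega=\{0<a_1<\dots<a_n<\pi\}.
\]
The sum $\sum_je^{\mathrm i\theta_j}$ is the real number
\[
 m(a)=e_0-e_\pi+2\sum_i\cos a_i .
\]
Rotating by $\pi$ if necessary, we arrange that $m\ge0$. When $m>0$ this normal form is unique, because the sum determines the axis and its orientation. There are six types.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
Type&6V&6E&$7^+$&$7^-$&8V&8E\\
\midrule
$(e_0,e_\pi)$&$(1,1)$&$(0,0)$&$(1,0)$&$(0,1)$&$(1,1)$&$(0,0)$\\
$n$&2&3&3&3&3&4\\
\bottomrule
\end{tabular}
\end{center}
In each type, $\xi\in\Omega$ denotes the regular polygon.

The force on a satellite on the axis vanishes by symmetry. The remaining equations are $R(a)=0$, where
\begin{align}
 R_i(a)&=F_i(a)-m(a)\sin a_i,\label{eq:R}\\
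 F_i(a)&=\varphi(2a_i)+\sum_{j\ne i}\bigl[\varphi(a_i-a_j)+\varphi(a_i+a_j)\bigr]
 +e_0\varphi(a_i)-e_\pi\varphi(\pi-a_i).\notag
\end{align}
Equivalently,
\begin{equation}\label{eq:Rsum}
 R_i(a)=\sum_{d\in\mathcal D_i}f(d(a)).
\end{equation}
Here $\mathcal D_i$ consists of $N-1$ affine maps from $\Omega$ to $(0,2\pi)$, namely
\[
 2a_i,\qquad a_i+a_j\ (j\ne i),\qquad a_i-a_j\ (j<i),\qquad 2\pi+a_i-a_j\ (j>i),
\]
together with $a_i$ if $e_0=1$ and $\pi+a_i$ if $e_\pi=1$.

Put $H=-DR$. The matrix $2H$ is the Hessian of $V$ restricted to $\Omega$. Inequalities between vectors, strict or not, are meant in every component. A vector has a \emph{strict sign} if it is $>0$ or $<0$.

\subsection{The symmetry theorem}
Call a variation of a symmetric configuration \emph{transverse} if mirror partners receive equal angular increments. By reflection invariance, the Hessian of $V$ is the direct sum of $2H$ and its restriction to the transverse variations. The latter space contains the rotation.

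\begin{theorem}[Huangfu--Meng \cite{HM}]\label{thm:HM}
Let $N\in\{6,7,8\}$. Every solution has a reflection axis for which the transverse Hessian of $V$ is nondegenerate modulo rotation. If some gap between consecutive satellites is at least $\pi$ for $N=6$, or at least $4\pi/5$ for $N=7,8$, then this Hessian is positive definite modulo rotation.
\end{theorem}

The Hessian statements are read from \cite{HM} as follows. The proofs of Propositions 7.9, 8.6 and 9.8 there show that, at each solution, one of the reflection matrices $L(s,t)$ is invertible, and deduce that its defect $t$ is zero. By \cite[Lemma 3.2]{HM}, $-2L(s,0)$ is the transverse Hessian of $V$ with the rotation removed. In the large-gap cases, $L$ is shown to be negative definite in the proofs of Proposition 7.7, Lemma 8.4 and Proposition 9.6.

\section{A comparison principle}\label{sec:comp}
Fix a symmetry type.

\subsection{Two monotonicity properties}
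The function $\kappa(t)$ decreases as $|\sin(t/2)|$ increases. Hence
\begin{equation}\label{eq:coop}
 \frac{\partial R_i}{\partial a_j}>\frac{\partial F_i}{\partial a_j}
 =\kappa(a_i-a_j)-\kappa(a_i+a_j)>0\qquad(j\ne i).
\end{equation}
Next let $\chi(t)=t\kappa(t)-2\varphi(t)$ for $0<|t|<2\pi$. This function is odd. By \eqref{eq:psi} it equals $2\psi+t\psi'$ on $(0,2\pi)$, so it is positive and increasing there. In particular $\chi(a_i-a_j)+\chi(a_i+a_j)>0$. Differentiating $F_i$ gives
\begin{equation}\label{eq:dil}
\begin{split}
 -a\cdot\nabla F_i-2F_i={}&\chi(2a_i)+\sum_{j\ne i}\bigl[\chi(a_i-a_j)+\chi(a_i+a_j)\bigr]+e_0\chi(a_i)\\
 &+e_\pi\bigl[a_i\kappa(\pi-a_i)+2\varphi(\pi-a_i)\bigr]\ \ge\ \chi(2a_i)>0 .
\end{split}
\end{equation}

\subsection{Equilibrium in a fixed field}
\begin{lemma}[Uniqueness]\label{lem:field}
For $0\le h\le9/2$, the system
\begin{equation}\label{eq:field}
 F_i(a)=h\sin a_i\qquad(1\le i\le n)
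\end{equation}
has exactly one solution $b(h)\in\Omega$. At this point the symmetric matrix $J=-DF+h\operatorname{diag}(\cos a_i)$ is positive definite, and $J^{-1}$ has positive entries.
\end{lemma}
\begin{proof}
Let $a$ satisfy \eqref{eq:field}. By \eqref{eq:dil},
\[
 (Ja)_i\ge\chi(2a_i)+h(2\sin a_i+a_i\cos a_i).
\]
We claim that the right side is positive. This is clear if $a_i\le\pi/2$. Otherwise put $y=\pi-a_i$. The right side becomes $\chi(2a_i)-hq(y)$, where
\[
 q(y)=(\pi-y)\cos y-2\sin y .
\]
The function $q$ decreases on $(0,\pi/2)$ and $q(0.86)<0$, so we may assume $y<0.86$. On this interval
\[
 |q'(y)|=3\cos y+(\pi-y)\sin y\le3+\pi y-2.4y^2<4.1 .
\]
It follows that
\[
 y^3hq(y)\le4.5\cdot4.1\,y^3(0.86-y)\le4.5\cdot4.1\cdot\frac{27}{256}(0.86)^4<1.1 .
\]
On the other hand, $\kappa(t)\ge2t^{-3}$ by \eqref{eq:psi}, so
\[
 y^3\chi(2a_i)=y^3\bigl[2a_i\kappa(2y)+2\varphi(2y)\bigr]\ge a_i/2>1.1 .
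\]
This proves the claim.

Thus $Ja>0$, and $J$ has negative off-diagonal entries by \eqref{eq:coop}. By the Perron--Frobenius theorem, $J$ is positive definite and its inverse has positive entries.

Finally, \eqref{eq:field} is the critical point equation of
\[
 W_h(a)=\frac12\sum_{k<l}\frac1{2|\sin((\theta_k-\theta_l)/2)|}-h\sum_i\cos a_i ,
\]
whose Hessian is $J$. This function tends to $+\infty$ at $\partial\Omega$, and all its critical points are nondegenerate minima. Their basins under the negative gradient flow are disjoint open sets covering the connected set $\Omega$. So there is exactly one critical point.
\end{proof}

In particular $b(0)=\xi$, so the only symmetric solution with $m=0$ is the regular polygon. Define the continuous function
\[
 \Delta(h)=h-m(b(h)),\qquad 0\le h\le9/2.
\]
The zeros of $R$ with $0\le m\le9/2$ are precisely the points $b(h)$ with $\Delta(h)=0$.

\begin{lemma}[Comparison]\label{lem:comp}
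Let $a\in\Omega$ and $0\le h\le9/2$. If $F_i(a)>h\sin a_i$ for all $i$, then $a<b(h)$. If all these inequalities are reversed, then $a>b(h)$. Consequently, if $0\le m(a)\le9/2$ and $R(a)$ has a strict sign, then $\Delta(m(a))$ has that sign.
\end{lemma}
\begin{proof}
In the first case, let $x$ minimize $W_h$ on $\{x\in\Omega:x\ge a\}$. If $x_i=a_i$, then \eqref{eq:coop} gives $F_i(x)\ge F_i(a)>h\sin x_i$, so increasing $x_i$ lowers $W_h$. Hence $x>a$. Thus $x$ is a critical point, and $x=b(h)$. For the reversed inequalities, minimize on $\{x\le a\}$. The last assertion follows by taking $h=m(a)$, since $m$ decreases in each coordinate.
\end{proof}

\section{Finite criteria along a path}\label{sec:criteria}
\subsection{Locating the solutions}
\begin{lemma}[Existence in a box]\label{lem:box}
Let $w>0$, $z\pm2w\in\Omega$ and $0<m(z\pm w)<9/2$. Suppose that $R(z-w)$ and $R(z+w)$ have opposite strict signs, and that for every $i$
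\begin{equation}\label{eq:box}
\begin{split}
 R_i(z-2w)&>-\bigl[m(z-2w)-m(z-w)\bigr]\sin(z_i-2w_i),\\
 R_i(z+2w)&<\bigl[m(z+w)-m(z+2w)\bigr]\sin(z_i+2w_i).
\end{split}
\end{equation}
Then $R$ has a zero $Z$ with $z-2w<Z<z+2w$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comp}, $\Delta$ has a zero $h$ between $m(z+w)$ and $m(z-w)$. Conditions \eqref{eq:box} give $F_i(z-2w)>h\sin(z_i-2w_i)$ and $F_i(z+2w)<h\sin(z_i+2w_i)$. The same lemma places $Z=b(h)$ in the box.
\end{proof}

In all tables, angles are printed in degrees. In formulas they are taken in radians.

\begin{proposition}\label{prop:zeros}
For each row of the following table, $R$ has a zero $Z_k$ with $z-2w<Z_k<z+2w$.
\begin{center}\upshape\small
\begin{tabular}{ccllcc}
\toprule
$k$&Type&$z$&$10^3w$&$\eta$&$(H(z)w)_i/\eta$\\
\midrule
1&6V&$40.520,\ 88.044$&$10,\ 20$&$10^{-4}$&$[2,4]$\\
2&6E&$14.268,\ 44.281,\ 80.590$&$4,\ 10,\ 16$&$4\cdot10^{-4}$&$[1.5,4]$\\
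3&$7^+$&$45.399956,\ 94.1784,\ 149.725916$&$0.609,\ 1,\ 0.631$&$2\cdot10^{-7}$&$[-2.4,-2.1]$\\
4&$7^+$&$26.278,\ 54.814,\ 90.277$&$6,\ 12,\ 20$&$3\cdot10^{-4}$&$[2,4]$\\
5&$7^-$&$22.067844,\ 67.9653,\ 119.608166$&$0.361,\ 1,\ 1.185$&$2\cdot10^{-7}$&$[-2.1,-1.3]$\\
6&$7^-$&$19.790603,\ 61.38534,\ 110.667738$&$0.336,\ 1,\ 1.527$&$2\cdot10^{-7}$&$[6,8]$\\
7&8E&$15.4872,\ 47.6728,\ 84.357,\ 133.848$&$2.2,\ 7,\ 13,\ 20$&$5\cdot10^{-5}$&$[-4.1,-1.8]$\\
8&8E&$12.230,\ 37.478,\ 65.592,\ 101.494$&$3,\ 8,\ 13,\ 21$&$2\cdot10^{-4}$&$[2,5]$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
Evaluating \eqref{eq:Rsum} and its derivative at $z$ gives $|R_i(z)|\le\eta$ and the enclosure in the last column, for every $i$. Taylor's formula and the bound $M_2$ in \eqref{eq:M} give
\[
 \bigl|R_i(z+\tau w)-R_i(z)+\tau(H(z)w)_i\bigr|\le\eta/5\qquad(|\tau|\le2).
\]
Since $|(H(z)w)_i|>1.2\eta$, the vectors $R(z\pm w)$ have opposite strict signs.

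If $H(z)w>0$, then $R(z-2w)>0>R(z+2w)$, which implies \eqref{eq:box}. In rows 3 and 5, the brackets in \eqref{eq:box} exceed $6\cdot10^{-5}$, while $|R_i|/\sin a_i<4\cdot10^{-6}$ at $a=z\pm2w$. In row 7 the brackets exceed $1.1\cdot10^{-3}$. There we also have $(H(z)w)_1>-2.1\eta$, and the quotients are less than $1.05\cdot10^{-3}$. Lemma~\ref{lem:box} applies in every case.
\end{proof}

From now on, $Z_k$ denotes a fixed exact zero in the $k$th box.

\subsection{Segments and cubic arcs}
Let $p,q\in\Omega$ and $\sigma\in\{+1,-1\}$ satisfy $\sigma R(p)\ge0$ and $\sigma R(q)\ge0$. Define
\begin{equation}\label{eq:D}
 D_i=\frac12\sum_{d\in\mathcal D_i}\max\bigl\{\sigma f''(d(p)),\ \sigma f''(d(q))\bigr\}\,
 \bigl(d(q)-d(p)\bigr)^2 .
\end{equation}

\begin{lemma}[Segment criterion]\label{lem:seg}
Suppose that for every $i$
\begin{equation}\label{eq:seg}
 D_i<\Bigl(\sqrt{\sigma R_i(p)}+\sqrt{\sigma R_i(q)}\Bigr)^2 .
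\end{equation}
Then $\sigma R>0$ on the open segment from $p$ to $q$. If $R(q)=0$, then also $\sigma H(q)(p-q)<0$.
\end{lemma}
\begin{proof}
Put $u(\tau)=\sigma R_i(p+\tau(q-p))$. Since $f''$ is monotone, $u''\le2D_i$. Therefore
\[
 u(\tau)\ge\tau(1-\tau)\left(\frac{u(0)}\tau+\frac{u(1)}{1-\tau}-D_i\right)
 \ge\tau(1-\tau)\Bigl[\bigl(\sqrt{u(0)}+\sqrt{u(1)}\bigr)^2-D_i\Bigr].
\]
This proves positivity, and gives $u'(1)<0$ when $u(1)=0$.
\end{proof}

For a cubic arc we also prescribe positive direction vectors $v^p,v^q$. Put $\ell=p_2-q_2$, which is positive in all our applications. The arc is the B\'ezier curve with control points
\[
 c^0=p,\qquad c^1=p-\ell v^p/3,\qquad c^2=q+\ell v^q/3,\qquad c^3=q,
\]
which are required to lie in $\Omega$. For $d\in\mathcal D_i$ set $x_k=d(c^k)$ and
\begin{align*}
 \rho&=\min_k\min\{x_k,2\pi-x_k\},& d_1&=3\max_k|x_{k+1}-x_k|,\\
 d_2&=6\max_k|x_{k+2}-2x_{k+1}+x_k|,& d_3&=6|x_3-3x_2+3x_1-x_0|.
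\end{align*}
Define
\begin{gather}
 C_i=\frac1{24}\sum_{d\in\mathcal D_i}\Bigl[M_4(\rho)d_1^4+6M_3(\rho)d_1^2d_2
 +M_2(\rho)(3d_2^2+4d_1d_3)\Bigr],\label{eq:C}\\
 A=\sigma\Bigl(R(p)+\frac\ell3H(p)v^p\Bigr),\qquad
 B=\sigma\Bigl(R(q)-\frac\ell3H(q)v^q\Bigr).\label{eq:AB}
\end{gather}

\begin{lemma}[Arc criterion]\label{lem:arc}
Suppose that $A,B>0$ and that for every $i$
\begin{equation}\label{eq:arc}
 C_i<3\bigl(\sqrt{A_i}+\sqrt{B_i}\bigr)^2 .
\end{equation}
Then $\sigma R>0$ on the open arc. If $R(q)=0$, then also $\sigma H(q)v^q<0$.
\end{lemma}
\begin{proof}
Let $u(\tau)$, $0\le\tau\le1$, be $\sigma R_i$ along the arc. The number $d_k$ bounds the $k$th derivative of $d$ along the arc, and $d$ stays at distance at least $\rho$ from $0$ and $2\pi$. The chain rule and \eqref{eq:M} give $|u^{(4)}|\le24C_i$. The cubic Hermite interpolant of $u$ has Bernstein coefficients $u(0),A_i,B_i,u(1)$. Its remainder formula yields
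\[
 u(\tau)\ge\tau^2(1-\tau)^2\left(\frac{3A_i}\tau+\frac{3B_i}{1-\tau}-C_i\right)>0 .
\]
The last assertion restates $B>0$.
\end{proof}

\subsection{Ending the path}
\begin{lemma}[Terminal criterion]\label{lem:tail}
Suppose that $R(p)\ge0$, $m(p)>0$, $p_n\le110^\circ$, and
\begin{equation}\label{eq:tail}
 (2+p_n\cot p_n)\,m(p)>2\sum_jp_j\sin p_j .
\end{equation}
Then every zero $Z$ of $R$ satisfies $Z\ge p$, and hence $m(Z)\le m(p)$.
\end{lemma}
\begin{proof}
Let $0<\lambda<1$ and $a=\lambda p$. By \eqref{eq:dil}, $\lambda^2F_i(\lambda p)$ is strictly decreasing in $\lambda$. On the other hand,
\[
 \lambda\frac{d}{d\lambda}\log\bigl(\lambda^2m(\lambda p)\sin\lambda p_i\bigr)
 =2+a_i\cot a_i-\frac{2\sum_ja_j\sin a_j}{m(a)}>0 .
\]
Here we used \eqref{eq:tail}, the inequality $m(a)\ge m(p)$, and the facts that $t\cot t$ decreases and $t\sin t$ increases on $(0,110^\circ]$. Hence $\lambda^2R_i(\lambda p)>R_i(p)\ge0$.

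Suppose that $Z\ge p$ fails, and take $\lambda=\min_jZ_j/p_j<1$. Then $\lambda p\le Z$, with equality in some coordinate $i$. By \eqref{eq:coop}, $0=R_i(Z)\ge R_i(\lambda p)>0$, a contradiction.
\end{proof}

\subsection{From one path to all solutions}
A \emph{barrier path} is a finite chain of segments and arcs, starting at $\xi$, with the following properties:
\begin{enumerate}
\item Each piece satisfies the hypotheses of Lemma~\ref{lem:seg} or Lemma~\ref{lem:arc}.
\item At each vertex, $R$ vanishes or has a strict sign.
\item The last vertex $p$ satisfies $m(p)\le9/2$ and the hypotheses of Lemma~\ref{lem:tail}.
\end{enumerate}

\begin{proposition}\label{prop:path}
Given a barrier path, every zero of $R$ in $\Omega$ with $m\ge0$ is one of its vertices.
\end{proposition}
\begin{proof}
Let $Z$ be such a zero and put $h=m(Z)$. Lemma~\ref{lem:tail} gives $h\le m(p)\le9/2$, so $Z=b(h)$ and $\Delta(h)=0$. Since $m(\xi)=0$, some point $a$ of the path has $m(a)=h$. By Lemma~\ref{lem:comp}, $R(a)$ has no strict sign. Thus $a$ is a vertex with $R(a)=0$, and $a=b(h)=Z$.
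\end{proof}

The next three sections list a barrier path for each type. Each row describes the piece from the preceding vertex $p$ to the listed vertex $q$. It gives componentwise bounds, rounded in the safe direction. When an endpoint is some $Z_k$, the value of $R$ there is exactly zero, and the other bounds allow for every position of $Z_k$ in its box. All terminal vertices have $0<m<4$ and $p_n<110^\circ$.

\section{Six satellites}\label{sec:six}
\begin{proposition}\label{prop:six}
The nonregular symmetric solutions for $N=6$ are $Z_1$ and $Z_2$.
\end{proposition}
\begin{proof}
We use the following chains of segments.
\begin{center}\small
\begin{tabular}{clcll}
\toprule
Type&Vertex $q$&$\sigma$&$10^3\sigma R(q)\ge$&$10^3D\le$\\
\midrule
6V&$\xi=(60,\ 120)$&&$0$&\\
&$55.3,\ 115$&$-$&$4,\ 39$&$0,\ 36$\\
&$46.2,\ 100$&$-$&$48,\ 87$&$0,\ 205$\\
&$Z_1$&$-$&$0$&$0,\ 0$\\
&$37.2,\ 81$&$+$&$139,\ 169$&$80,\ 80$\\
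\midrule
6E&$\xi=(30,\ 90,\ 150)$&&$0$&\\
&$26.5,\ 82,\ 146$&$-$&$10,\ 5,\ 73$&$0,\ 0,\ 71$\\
&$22,\ 68.5,\ 132.5$&$-$&$89,\ 23,\ 245$&$20,\ 0,\ 530$\\
&$18.5,\ 56,\ 104$&$-$&$438,\ 396,\ 539$&$350,\ 300,\ 620$\\
&$Z_2$&$-$&$0$&$330,\ 240,\ 0$\\
\bottomrule
\end{tabular}
\end{center}
The entries are evaluations of \eqref{eq:Rsum} and \eqref{eq:D}, and they imply \eqref{eq:seg} in every row.

As an illustration, take $i=2$ on the second segment of type 6V. The five separations have maximal values $230^\circ$, $170.3^\circ$, $59.7^\circ$, $115^\circ$, $295^\circ$. The corresponding values of $f''$ are approximately $-0.968$, $0.195$, $5.944$, $1.257$, $-4.519$. The separations change by $30^\circ$, $24.1^\circ$, $5.9^\circ$, $15^\circ$, $15^\circ$. Thus $D_2\approx0.196$, whereas $(\sqrt{0.039}+\sqrt{0.087})^2>0.24$.

At the last vertex of type 6V, the left side of \eqref{eq:tail} exceeds $4.2$ and the right side is below $3.6$. For type 6E these bounds are $8.2$ and $4.0$. Both chains are barrier paths, and Proposition~\ref{prop:path} applies.
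\end{proof}

\section{Seven satellites}\label{sec:seven}
\begin{proposition}\label{prop:seven}
The nonregular symmetric solutions for $N=7$ are $Z_3,Z_4,Z_5,Z_6$.
\end{proposition}
\begin{proof}
Here $\xi=\frac\pi7(2,4,6)$ for type $7^+$, and $\xi=\frac\pi7(1,3,5)$ for type $7^-$. Both paths begin with cubic arcs. The direction vector at each vertex is $(v_1,1,v_3)$. The last four columns below are in units of $10^{-4}$.
\begin{center}\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cllcllll}
\toprule
Type&Vertex $q$&$v_1,\ v_3$&$\sigma$&$\sigma R(q)\ge$&$A\ge$&$B\ge$&$C\le$\\
\midrule
$7^+$&$\xi$&$0.802,\ 0.446$&&$0$&&&\\
&$48.194,\ 98.5,\ 152.192$&$0.689,\ 0.519$&$+$&$6,4,9$&$2.6,2.6,3.6$&$5,3.8,9$&$30,15,30$\\
&$Z_3$&$0.609,\ 0.631$&$+$&$0$&$7.5,5.5,9$&$5.8,5.8,5.8$&$25,15,50$\\
&$42.42,\ 89,\ 145.97$&$0.55,\ 0.84$&$-$&$38,63,76$&$7,7,7$&$27,13,31$&$50,40,175$\\
\midrule
$7^-$&$\xi$&$0.446,\ 0.803$&&$0$&&&\\
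&$23.812,\ 72.6,\ 124.57$&$0.395,\ 0.966$&$+$&$8,3,10$&$3.5,1.7,4.2$&$6.5,2.3,10$&$32,16,45$\\
&$Z_5$&$0.361,\ 1.185$&$+$&$0$&$9,3.7,10$&$3.8,5.5,5$&$40,25,75$\\
&$20.85,\ 64.5,\ 115.18$&$0.344,\ 1.369$&$-$&$17,15,10$&$2.8,4,3.8$&$13,12,7$&$15,12,25$\\
&$Z_6$&$0.336,\ 1.527$&$-$&$0$&$20,16,12$&$13,14,13$&$15,12,25$\\
\bottomrule
\end{tabular}
\end{center}
The entries come from \eqref{eq:Rsum}, \eqref{eq:C} and \eqref{eq:AB}. As the base point ranges over the box of $Z_3$, $Z_5$ or $Z_6$, the mean value theorem and \eqref{eq:fder} show that each component of $Hv$ stays within $7\%$ of its value at the center. The bounds on $A$ and $B$ include this allowance. All control points lie in $\Omega$, and \eqref{eq:arc} holds in every row.

The paths continue with segments.
\begin{center}\small
\begin{tabular}{clcll}
\toprule
Type&Vertex $q$&$\sigma$&$10^3\sigma R(q)\ge$&$10^3D\le$\\
\midrule
$7^+$&$42.42,\ 89,\ 145.97$&$-$&$3.8,\ 6.3,\ 7.6$&\\
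&$39.1,\ 82.7,\ 140$&$-$&$1,\ 18,\ 66$&$0,\ 0,\ 110$\\
&$34.2,\ 72.2,\ 123$&$-$&$114,\ 203,\ 254$&$20,\ 0,\ 450$\\
&$29.9,\ 62.6,\ 105$&$-$&$179,\ 243,\ 401$&$90,\ 10,\ 40$\\
&$Z_4$&$-$&$0$&$70,\ 30,\ 0$\\
\midrule
$7^-$&$Z_6$&&$0$&\\
&$19.26,\ 59.8,\ 108.24$&$+$&$4,\ 8,\ 0.7$&$3.7,\ 7,\ 0$\\
&$17.35,\ 54.2,\ 99$&$+$&$77,\ 83,\ 42$&$90,\ 125,\ 47$\\
&$15.3,\ 47.7,\ 87$&$+$&$165,\ 322,\ 353$&$160,\ 260,\ 260$\\
\bottomrule
\end{tabular}
\end{center}
Every segment satisfies \eqref{eq:seg}. At the last vertex of type $7^+$, the left side of \eqref{eq:tail} exceeds $7.8$ and the right side is below $5.2$. For type $7^-$ these bounds are $4.9$ and $4.5$. Proposition~\ref{prop:path} completes the proof.
\end{proof}

\section{Eight satellites}\label{sec:eight}
\begin{proposition}\label{prop:eight}
The nonregular symmetric solutions for $N=8$ are $Z_7$ and $Z_8$. In particular, only the regular octagon has a reflection axis passing through a satellite.
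\end{proposition}
\begin{proof}
Segments suffice for both types.
\begin{center}\small
\begin{tabular}{clcll}
\toprule
Type&Vertex $q$&$\sigma$&$10^3\sigma R(q)\ge$&$10^3D\le$\\
\midrule
8V&$\xi=(45,\ 90,\ 135)$&&$0$&\\
&$41.6,\ 85.2,\ 131.4$&$+$&$66,\ 13,\ 6$&$62,\ 10,\ 0$\\
&$35.7,\ 74.7,\ 121.3$&$+$&$146,\ 120,\ 6$&$300,\ 200,\ 0$\\
&$30.6,\ 64,\ 106$&$+$&$172,\ 284,\ 117$&$340,\ 440,\ 50$\\
&$27,\ 56,\ 91$&$+$&$164,\ 406,\ 756$&$220,\ 340,\ 550$\\
\midrule
8E&$\xi=(22.5,\ 67.5,\ 112.5,\ 157.5)$&&$0$&\\
&$20.78,\ 63.4,\ 108.3,\ 155.65$&$+$&$44,\ 40,\ 2,\ 7$&$42,\ 37,\ 0,\ 0$\\
&$18,\ 55.5,\ 97.9,\ 149.5$&$+$&$61,\ 107,\ 41,\ 38$&$180,\ 240,\ 10,\ 0$\\
&$16.3,\ 50.25,\ 89,\ 140.5$&$+$&$30,\ 51,\ 49,\ 43$&$80,\ 130,\ 100,\ 0$\\
&$Z_7$&$+$&$0$&$20,\ 40,\ 40,\ 0$\\
&$14.5,\ 44,\ 77.2,\ 122$&$-$&$216,\ 133,\ 41,\ 118$&$70,\ 25,\ 0,\ 110$\\
&$13.3,\ 40.6,\ 71.2,\ 111$&$-$&$125,\ 120,\ 144,\ 126$&$10,\ 0,\ 10,\ 0$\\
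&$Z_8$&$-$&$0$&$20,\ 0,\ 0,\ 0$\\
\bottomrule
\end{tabular}
\end{center}
Again \eqref{eq:seg} holds in every row. At the last vertex of type 8V, the left side of \eqref{eq:tail} exceeds $5.6$ and the right side is below $5.3$. Throughout the box of $Z_8$ these bounds are $6.49$ and $6.45$. Apply Proposition~\ref{prop:path}.
\end{proof}

\section{Completion of the proofs and numerical verification}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The count.} Every solution is symmetric by Theorem~\ref{thm:HM}, so Propositions~\ref{prop:six}, \ref{prop:seven} and~\ref{prop:eight} list all the nonregular ones. Each $Z_k$ has $m>0$, and boxes of the same type are disjoint. By uniqueness of the normal form, the classes are distinct.

\emph{The polygons.} At the regular polygon the Hessian of $V$ is circulant. Put
\[
 \lambda_k=\sum_{j=1}^{N-1}\kappa(2\pi j/N)\bigl(1-\cos(2\pi jk/N)\bigr)>0\qquad(1\le k\le N-1).
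\]
Apart from the zero due to rotation, the eigenvalues are $\lambda_k$ for $2\le k\le N-2$, and $\lambda_1-N/2$ twice. For $N=6,7,8$ we have $\lambda_1=2.721\ldots$, $3.514\ldots$, $4.352\ldots$. Hence all three polygons are nondegenerate, and exactly the last two are minima.

\emph{The symmetric block at $Z_k$.} Let $\sigma$ be the sign of the piece of the path that ends at $Z_k$. Lemma~\ref{lem:seg} or Lemma~\ref{lem:arc} supplies a vector $u>0$ with $\sigma Hu<0$, where $H=H(Z_k)$.

For $k=1,2,4,6,8$ this says that $Hu>0$. The off-diagonal entries of $H$ are negative by \eqref{eq:coop}, so $H$ is positive definite.

For $k=3,5,7$ we have $Hu<0$. Then $u^THu<0$, so $Z_k$ is not a minimum. To see that $H$ is invertible, write $H=J-2yy^T$, where $y_i=\sin a_i$ and $J$ is as in Lemma~\ref{lem:field}. A nonzero kernel vector of $H$ would be a multiple of $J^{-1}y>0$. It would also be orthogonal to $Hu<0$, which is impossible.

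\emph{The transverse block at $Z_k$.} The axis of $Z_k$ is unique, so Theorem~\ref{thm:HM} applies to it. Thus every $Z_k$ is nondegenerate. The largest gaps of $Z_2,Z_4,Z_8$ exceed $198^\circ,179^\circ,156^\circ$, respectively. The second part of Theorem~\ref{thm:HM} shows that these three are minima.

The Hessian form of $V$ on a variation $x$ is $-\sum_{i<j}f'(\theta_i-\theta_j)(x_i-x_j)^2$. At $Z_1$, give the satellite at $\pi$ the increment $1$ and fix the others. The form is then less than $-1$. At $Z_6$, fix the satellite at $\pi$ and give both members of the three pairs the increments $1.13$, $1$, $0.67$, respectively. The form is then less than $-0.2$. So neither is a minimum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mass}]
Scale a central configuration so that its multiplier is one. In relative coordinates, its equations are
\[
 G_i:=r_i-\frac{r_i}{|r_i|^3}+\epsilon\sum_{j\ne i}\frac{r_j-r_i}{|r_j-r_i|^3}
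 -\epsilon\sum_j\frac{r_j}{|r_j|^3}=0\qquad(1\le i\le N).
\]
Fix the angle of $r_1$ and consider the system
\[
 r_i\cdot G_i=0\quad(1\le i\le N),\qquad \epsilon^{-1}r_i\wedge G_i=0\quad(2\le i\le N).
\]
It extends analytically to $\epsilon=0$. There the first group reads $|r_i|^2=|r_i|^{-1}$, and on the unit circle the second group is $\partial_{\theta_i}V=0$. At a solution the Jacobian is block triangular, and it is invertible by Theorem~\ref{thm:main}. The implicit function theorem gives a locally unique continuation.

The omitted equation also holds. Indeed, translation and rotation invariance give the identity $\sum_i(r_i-c)\wedge G_i=0$, where $c=\epsilon\sum_jr_j/(1+N\epsilon)$. On the continuation, $G_1$ is therefore parallel to $r_1-c$ and orthogonal to $r_1$. So $G_1=0$ for small $\epsilon$.

Conversely, take a sequence of configurations as in the corollary with $\epsilon\to0$, normalized by $\max_i|r_i|=1$. By \cite[Lemma 2.1]{HM} and its proof, every limit point is a solution on the unit circle, and the multipliers tend to one. Hence, for small $\epsilon$, each configuration in question is similar to one of the continuations. All continuations satisfy the separation condition, because every chord of the limiting solutions exceeds $2/5$. Distinct classes remain distinct by continuity. This proves the count.

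Reflect a continuation in the axis of its limit and relabel it. The result is a central configuration near the same limit. By local uniqueness it is a rotation of the original, so the original is invariant under a reflection fixing the large body.

Finally, Moeckel \cite{Moe} proved that a family converging to a nondegenerate critical point of $V$ is linearly stable for small $\epsilon$ if and only if that point is a local minimum. The stability count follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{The numerical verification}
Apart from the cited results, the numerical input consists of values of elementary functions at the printed points, combined through \eqref{eq:Rsum}, \eqref{eq:D}, \eqref{eq:C}, \eqref{eq:AB}, \eqref{eq:tail} and the Hessian formulas above. The entries were obtained by direct decimal calculation, without interval-arithmetic software. Each can be reproduced from the printed data on a ten-digit calculator. The highest precision is needed for the bound $|R_i(z)|\le2\cdot10^{-7}$ in rows 3, 5 and 6 of Proposition~\ref{prop:zeros}. The way in which the vertices were found plays no role in the proof.

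\end{document}
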